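\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Traces and the henselian rationality problem over perfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(K,v)$ be a perfect valued field of positive characteristic and rank one which is its own absolute ramification field, and let $(F|K,w)$ be an immediate function field of transcendence degree one. Dutta and Ghosh proved that $F^h$ is henselian rational over the relative algebraic closure $L$ of $K$ in $F^h$, and over $K$ itself when $[L:K]$ is finite.

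We give a short proof of this theorem which uses only textbook valuation theory. A trace estimate replaces the theory of defect extensions, and Hensel's Lemma replaces the theory of relative approximation degrees. The proof also shows that the finiteness condition is unnecessary, which answers a question of Dutta and Ghosh in rank one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Henselian rationality over perfect fields}
Let $(K,v)$ be a valued field of characteristic $p>0$, and let $F|K$ be a finitely generated extension of transcendence degree one. Suppose that $v$ extends to a valuation $w$ of $F$ which is \textit{immediate}, so that $wF=vK$ and $Fw=Kv$. We extend $w$ to an algebraic closure $\overline F$ and take all henselizations inside $\overline F$.

\begin{Definition}
For a field $k$ with $K\subseteq k\subseteq \overline K\cap F^h$, we call $F$ \textbf{henselian rational over $k$} if $F^h=k(Y)^h$ for some $Y\in F^h$. The largest of these fields,
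\[ L:=\overline K\cap F^h, \]
is the \textbf{implicit constant field} of $(F|K,w)$, in the terminology of \cite{Kuh04}.
\end{Definition}

Kuhlmann \cite{Kuh19} proved that $F$ is henselian rational over $K$ whenever $K$ is tame. Ducros and Loeser \cite{DL26} have since given a model-theoretic proof. A perfect field need not be tame, because it may have extensions with defect. The central result of Dutta and Ghosh \cite[Theorem 1.6]{DG26} treats perfect fields of rank one which equal their absolute ramification field $K^r$. It asserts henselian rationality over $L$, and over $K$ provided that $[L:K]<\infty$. We prove it in the following stronger form.

\begin{Theorem}\label{main}
Let $(K,v)$ be a perfect valued field of characteristic $p>0$ and rank one with $K=K^r$. Let $(F|K,w)$ be an immediate function field of transcendence degree one, with implicit constant field $L$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
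\item $F$ is henselian rational over $L$;
\item $F$ is henselian rational over $K$, whether or not $[L:K]$ is finite.
\end{enumerate}
\end{Theorem}

Close relatives of this theorem are known for complete fields. Temkin's uniformization theorem for one-dimensional analytic fields \cite[Theorem 6.3.1]{Tem10} allows perfect ground fields. In \cite[Section 3.2]{Tem13} he uses it, together with the Ax--Sen theorem, to place points of types 1 and 4 on Berkovich curves in discs defined over finite extensions of the ground field. Our purpose is to give a short algebraic proof that depends on none of these results.

\subsection{The method and its sources}
As in \cite{Kuh19} and \cite{DG26}, we climb a tower of Artin--Schreier extensions, changing the generator at each level. The proof has three steps.

\begin{enumerate}[label=(\Alph*)]
\item \textit{Each $X\in F^h\setminus L$ is approximated better from $L$ than by any given algebraic element.} The corresponding step in \cite[Proposition 8.4]{DG26} uses pseudo-convergent sequences, their minimal polynomials, a further Artin--Schreier tower, relative approximation degrees, and the theory of independent defect from \cite{Kuh10}. We write the approximation down as a trace. Averaging against an almost integral element of trace one is a familiar device from the Ax--Sen--Tate theorem \cite{Tat67,Ax70}.

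\item \textit{An Artin--Schreier extension of $L(X)^h$ inside $F^h$ has the form $L(Y)^h$.} The reduction of a Taylor expansion with variable centre is Kuhlmann's \cite[Lemma 4.2]{Kuh19}, and we prove the part we need. Hensel's Lemma for a simple root then finishes the step, without the degree theory of \cite{KV14}. Since (A) holds for all $X$ over the one field $L$, the chain of constant fields in \cite[Proposition 8.5]{DG26} is not needed either.

\item \textit{The constants can be absorbed into the generator.} For finitely many constants this is the Krasner argument of \cite[Lemma 8.1]{DG26}, which rests on \cite[Lemma 2.21]{Kuh04}. We observe that finitely many constants always suffice, because $F|K$ is finitely generated.
\end{enumerate}

Section \ref{prelim} lists the standard facts that we use. Steps (A) and (B) occupy Sections \ref{trace} and \ref{AS}, and Section \ref{proof} completes the proof, including Step (C). Section \ref{degree} is independent of the rest. It gives a brief proof of the results of \cite{DG26} on relative approximation degrees.

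\section{Preliminaries}\label{prelim}

Throughout Sections \ref{prelim}--\ref{proof} the hypotheses of Theorem \ref{main} are in force, and we regard $w\overline F$ as a subgroup of $\mathbb R$. The field $L$ is perfect, being algebraic over $K$. Every element of $F^h\setminus L$ is transcendental over $L$. We write $\wp(u):=u^p-u$.

\subsection{Henselian fields}
Let $\Omega$ be a subfield of $\overline F$. The following facts are standard; see \cite[Chapters 4 and 5]{EP05} and \cite[\S 17]{End72}.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} The henselization $\Omega^h$ is the smallest henselian subfield of $\overline F$ containing $\Omega$. It is an immediate extension of $\Omega$, and $\Omega$ is dense in it when the rank is one.

\item\label{H2} If $\Omega$ is henselian, then so is every algebraic extension of $\Omega$, and the $\Omega$-automorphisms of such an extension preserve $w$. Consequently $\Omega_1^h=\Omega_1\cdot\Omega^h$ for every algebraic extension $\Omega_1$ of an arbitrary $\Omega$.

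\item\label{H3} Let $\Omega$ be henselian and let $P$ be a polynomial over its valuation ring whose reduction has a simple root $\zeta\in\Omega w$. Then $P$ has exactly one root in $\overline F$ with residue $\zeta$, and this root lies in $\Omega$. In particular, $\wp(\Omega)$ contains every element of $\Omega$ of positive value.

\item\label{H4} If $\Omega$ is henselian with divisible value group and algebraically closed residue field, then the Galois group of every finite Galois extension of $\Omega$ is a $p$-group.
\end{enumerate}

\subsection{Density of polynomials}
As $K$ is perfect and $K=K^r$, the group $vK$ is divisible and the field $Kv$ is algebraically closed. Hence $\overline F|K$ is immediate. Equivalently,
\begin{equation}\label{imm}
\text{for every } u\in\overline F^{\times} \text{ there is } e\in K^\times \text{ with } w(u-e)>wu.
\end{equation}
We recall the proof of the following known consequence \cite[Lemma 10.1]{KV14}.

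\begin{Lemma}\label{dense}
For $X\in F^h\setminus L$, the ring $L[X]$ is dense in $L(X)^h$.
\end{Lemma}

\begin{proof}
Let $0\ne q\in L[X]$. Applying (\ref{imm}) to $1/q$, we find $e\in K$ with $w(1-eq)>0$. The series $e\sum_{n\ge0}(1-eq)^n$ converges to $1/q$. So $L[X]$ is dense in $L(X)$, which is dense in $L(X)^h$ by \ref{H1}.
\end{proof}

\section{Approximation from the implicit constant field}\label{trace}

\begin{Proposition}\label{closer}
Let $X\in F^h\setminus L$ and $a\in\overline K$. Then there is $c\in L$ with
\[ w(X-c)>w(X-a). \]
\end{Proposition}

\begin{proof}
Applying (\ref{imm}) to $X-a$, we find $b\in\overline K$ with
\[ \varepsilon:=w(X-b)-w(X-a)>0. \]
Let $N|L$ be a finite Galois extension containing $b$, with group $G$ and trace $\Tr$. Since $N\cap F^h=L$, each $\sigma\in G$ extends to an automorphism of $N\cdot F^h$ over $F^h$. This automorphism fixes $X$, and it preserves $w$ by \ref{H2}.

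Take $t\in N$ with $\Tr t=1$. The field $N$ is perfect, and $t^{1/p^n}$ has trace $1$ and value $wt/p^n$. So we may assume that $wt>-\varepsilon$. Set $c:=\Tr(tb)\in L$. Then
\[ X-c=\sum_{\sigma\in G}\sigma\bigl(t(X-b)\bigr), \]
and therefore $w(X-c)\ge wt+w(X-b)>w(X-a)$.
\end{proof}

\begin{Corollary}\label{stable}
Let $X\in F^h\setminus L$ and let $B_1,\dots,B_s\in L[T]$ be nonzero. Then $w(X-c)$ takes infinitely many values on the set of those $c\in L$ for which
\[ wB_i(c)=wB_i(X)\quad\text{for all } i. \]
\end{Corollary}

\begin{proof}
Consider the $c\in L$ such that $w(X-c)>w(X-a)$ for every root $a$ of $B_1\cdots B_s$. By Proposition \ref{closer}, such $c$ exist and their values $w(X-c)$ have no maximum. Each of them satisfies $w(c-a)=w(X-a)$ for all these roots $a$. Factoring $B_i$ over $\overline K$ gives $wB_i(c)=wB_i(X)$.
\end{proof}

\section{Artin--Schreier reduction}\label{AS}

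\begin{Proposition}\label{step}
Let $X\in F^h\setminus L$ and $R:=L(X)^h$. If $\theta\in F^h\setminus R$ and $\wp(\theta)\in R$, then
\[ R(\theta)=L(Y)^h\quad\text{for some } Y\in\theta+R. \]
\end{Proposition}

\begin{proof}
By Lemma \ref{dense} and \ref{H3}, there is $f\in L[T]$ with $\wp(\theta)\equiv f(X)\bmod\wp(R)$. For $c\in L$ write $f(X)=\sum_i f_i(c)(X-c)^i$, where the $f_i\in L[T]$ are the Hasse derivatives of $f$. Since $L$ is perfect and $u^p\equiv u\bmod\wp(R)$ for all $u\in R$, we obtain
\begin{equation}\label{nf}
\wp(\theta)\equiv f(c)+\sum_{p\nmid j}b_j(c)(X-c)^j \mod \wp(R),
\end{equation}
where
\[ b_j(c):=\sum_{k\ge0}f_{jp^k}(c)^{1/p^k}\in L. \]

Fix $n$ with $p^n\ge\deg f$. Then $b_j(c)^{p^n}=B_j(c)$ for the polynomial $B_j:=\sum_{k=0}^n f_{jp^k}^{\,p^{n-k}}\in L[T]$, which does not depend on $c$. Let $J$ be the finite set of indices $j$ prime to $p$ with $B_j\neq0$. For $j\in J$ consider the functions
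\[ \gamma\longmapsto p^{-n}wB_j(X)+j\gamma. \]
They have distinct slopes, so any two of them agree for at most one $\gamma$. By Corollary \ref{stable}, we can therefore fix $c\in L$ such that the terms $b_j(c)(X-c)^j$, $j\in J$, are nonzero and have pairwise distinct values.

By (\ref{imm}), there is $d\in K^\times$ such that $Z:=(X-c)/d$ has residue $1$. Set $a_j:=b_j(c)d^j\in L$. By (\ref{nf}), some $Y\in\theta+R$ satisfies
\[ \wp(Y)-f(c)=\sum_{j\in J}a_jZ^j. \]
The set $J$ is nonempty, for otherwise $Y\in F^h$ would be algebraic over $L$, and so would lie in $L\subseteq R$. Let $a_m$ be the unique coefficient of least value. Then $Z$ is a root of
\[ P(T):=\frac1{a_m}\Bigl(\sum_{j\in J}a_jT^j-\wp(Y)+f(c)\Bigr)\in L(Y)[T]. \]
The coefficients of $P$ have nonnegative value, and the reduction of $P$ is $T^m-1$. As $p\nmid m$, the root $1$ of this reduction is simple. Hence $Z\in L(Y)^h$ by \ref{H3}.

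Thus $L(Y)^h$ contains $X$, and with it $R(Y)=R(\theta)$. The reverse inclusion holds because $R(\theta)$ is henselian and contains $L(Y)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Henselian rationality over $L$}
Since $K$ is perfect, $F|K$ has a separating transcendental element $X$. By \ref{H2}, the extension $F^h|K(X)^h$ is finite and separable, and hence so is $F^h|L(X)^h$. Among all $X\in F^h\setminus L$ with the latter property, choose one for which $[F^h:L(X)^h]$ is least. Set $R:=L(X)^h$.

Suppose that $F^h\ne R$. By \ref{H4}, the Galois group of the normal closure of $F^h|R$ is a $p$-group. The subgroup fixing $F^h$ is proper, so it lies in a normal subgroup of index $p$. Therefore $F^h$ contains an Artin--Schreier extension $R(\theta)$ of $R$. Proposition \ref{step} gives $R(\theta)=L(Y)^h$, which contradicts the choice of $X$. Hence
\[ F^h=L(X)^h, \]
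and (i) is proved.

\subsection{Descent to $K$}
By \ref{H2}, we have $F^h=L\cdot K(X)^h$. A finite set of generators of $F|K$ can thus be expressed over $K(X)^h$ using finitely many elements of $L$. By the Primitive Element Theorem, $F\subseteq K(X)^h(a)$ for a single $a\in L$. The field $K(X)^h(a)$ is henselian and contained in $F^h$, so
\[ F^h=K(X)^h(a). \]

Choose $e\in K^\times$ with $w(eX)>w(a'-a)$ for every $K$-conjugate $a'\neq a$ of $a$, and set $Y:=a+eX\in F^h$. Every automorphism $\sigma$ of $\overline F$ over $K(Y)^h$ preserves $w$ and fixes $Y$, whence
\[ w(\sigma a-a)=w\bigl(eX-\sigma(eX)\bigr)\ge w(eX). \]
This forces $\sigma a=a$. Since $a$ is separable over $K$, it lies in $K(Y)^h$, and then so does $X=(Y-a)/e$. Therefore $F^h=K(Y)^h$, which proves (ii). \qed

\section{Relative approximation degrees}\label{degree}

The proof above does not use relative approximation degrees. We add a direct proof of the two general theorems about them in \cite[Theorems 1.3 and 1.4]{DG26}, which extend results of \cite{KV14}. The hypothesis made there that $K$ is henselian can be dropped.

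In this section $(K,v)$ is any valued field and $(K(X)|K,w)$ is an immediate transcendental extension, with $w$ extended to $\overline{K(X)}$. Let $\{z_\nu\}_{\nu<\lambda}$ be a pseudo-convergent sequence in $K$ with limit $X$, so that $\gamma_\nu:=w(X-z_\nu)$ is strictly increasing. An element $\xi\in\overline{K(X)}$ is a \textbf{limit} if $w(\xi-z_\nu)=\gamma_\nu$ for all $\nu$. If $\xi$ is not a limit, then $w(X-\xi)\le\gamma_\mu$ for some $\mu$, and hence
\begin{equation}\label{nonlimit}
w(\xi-z_\nu)=w(X-\xi)<\gamma_\nu\quad\text{for all large }\nu.
\end{equation}
In \cite[Section 3]{DG26} the limits among the roots of a polynomial $f$ are counted. We count the limits among the roots of $f(T)-f(X)$, which removes all case distinctions.

\begin{Proposition}
Let $f\in K[T]\setminus K$, and write
\[ f(T)-f(X)=a\prod_{i=1}^n(T-\xi_i), \]
where $\xi_1=X,\xi_2,\dots,\xi_r$ are limits and the other $\xi_i$ are not. Set $\beta:=va+\sum_{i>r}w(X-\xi_i)$. Then the following hold for all large $\nu$, where $f(X)-f(z_\nu)=\sum_{i\ge1}c_i(X-z_\nu)^i$ is the Taylor expansion.
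\begin{enumerate}[label=\textup{(\roman*)}]
\item $w(f(X)-f(z_\nu))=\beta+r\gamma_\nu$. That is, the relative approximation degree and constant of $f$ exist and equal $r$ and $\beta$.
\item $vc_r=\beta$, and $r$ is the largest index $i$ at which $vc_i+i\gamma_\nu$ is minimal.
\item $[K(X)^h:K(f(X))^h]\le r$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Take $\nu$ so large that (\ref{nonlimit}) holds for all $\xi_i$ with $i>r$. Choose $d\in K$ with $vd=\gamma_\nu$, and set $u_i:=(\xi_i-z_\nu)/d$. Then $wu_i=0$ for $i\le r$ and $wu_i<0$ for $i>r$. Substituting $T=z_\nu+dU$ gives
\[ f(z_\nu)-f(X)+\sum_{i\ge1}c_id^iU^i=b\prod_{i\le r}(U-u_i)\prod_{i>r}(1-U/u_i), \]
where $b=ad^r\prod_{i>r}(z_\nu-\xi_i)$ has value $\beta+r\gamma_\nu$. After division by $b$, the right-hand side has coefficients of nonnegative value, and its reduction has degree $r$ and nonzero constant term. Comparing coefficients yields (i) and (ii).

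The minimal polynomial of $X$ over $K(f(X))^h$ divides $f(T)-f(X)$. Each of its roots is the image of $X$ under an automorphism which preserves $w$ and fixes every $z_\nu$, and so is a limit. Its degree is therefore at most $r$. As $K(X)^h=K(f(X))^h(X)$, this proves (iii).
\end{proof}

\section{Concluding remarks}

Two descent problems are singled out in \cite[Section 9]{DG26}. The first, Problem 9.2 there, concerns descent from $L$ to $K$ when $K=K^r$. Theorem \ref{main}(ii) answers it affirmatively in rank one, with no distinction between extensions of Type I and Type II. The second concerns descent from $K^r$ to an arbitrary henselian perfect field. We have not addressed that problem, nor valuations of higher rank.

\end{document}
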